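\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eq}{{\rm eq}}
\newcommand{\fit}{{\rm fit}}
\newcommand{\head}[1]{\bigskip\medskip\noindent{\bf #1}\medskip}

\begin{document}
\begin{center}
{\bf Sharp Limits on the Time Dependence of Chemical Freeze-out\\
in Relativistic Heavy Ion Collisions}

\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Introduction}

Hadron yields from nuclear collisions are well described by statistical models,
and at high energy the fitted temperature lies close to the QCD crossover
\cite{andronic}. The hadrons keep interacting after they are formed, however.
This leaves two questions. How is the fitted temperature $T_\fit$ related to the
hadronization temperature $T_h$? And down to which temperature $T_c$ do
inelastic reactions continue?

Bellwied, Caines and Humanic studied both questions with a cascade model
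\cite{bch}. About half of the final $\Lambda$'s in their Pb+Pb events were made
by rescattering. They concluded that chemical freeze-out is not sudden, that
$\Lambda$ ratios do not measure $T_h$, and that $T_h$ exceeds $T_\fit$.

Later work refined this picture. Knoll derived broad decoupling distributions
\cite{knoll}, and Reichert, Inghirami and Bleicher found a spread of about 50 MeV
in the chemical freeze-out temperature of pions in UrQMD \cite{reichert}.
Becattini et al.\ corrected thermal fits with UrQMD modification factors, which
raised the LHC temperature from 155 to 164 MeV. They regarded the uncorrected
fit as a reasonable lower bound on $T_h$ \cite{becattini}. Such corrections
depend on the treatment of multi-hadron back reactions \cite{regen}. Vovchenko
and Koch \cite{vk}, and recently Sharma, Jena and Vovchenko \cite{sharma},
instead keep nucleon annihilation in equilibrium and freeze the other channels.
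Ref.~\cite{vk} argues that this gives an upper limit on the temperature at which
annihilation ends.

Each of these results rests on a choice of channels and rates, and many rates
are unmeasured, especially for hyperons. The purpose of this paper is to remove
that choice. Assuming kinetic equilibrium and detailed balance, we determine
exactly which yields a hadronic stage can produce, for all species at once
(Theorems 1 and 2). We then prove a further inequality for rates that fall as
the system cools (Theorem 3). With $\beta=1/T$, it reduces at leading order in
$\beta_c-\beta_h$ to the sharp relation
\[
 \rho^2\le(\beta_\fit-\beta_h)(\beta_c-\beta_\fit),
\]
where $\rho$ measures the residual of a suitably weighted fit (Theorem 4). The
residual thus sets a minimum both for the duration of chemical freeze-out and
for the temperature shift. At the same order we obtain the exact range of the
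bias of every thermometer built from yields. It shows that $T_h\ge T_\fit$ is
guaranteed for one weighting of the yields only.

Several tools come from chemical thermodynamics. Attainable regions go back to
Horn \cite{horn}. Gorban determined them for a fixed convex free energy
\cite{gorban}, and step (iii) of our first proof is a simple case of his theory.
The metric is that of thermodynamic length \cite{salamon}. We also use the
logarithmic-mean form of mass action \cite{mielke}, the flux times change of
affinity studied by Glansdorff and Prigogine \cite{gp}, and the length--action
inequality as in Ref.~\cite{ito}. To our knowledge the resulting bounds for a
cooling system are new.

\head{Hadronic particle ratio bounds}

Consider a cooling fluid element with a given smooth volume history $V(\beta)$.
We use $\beta$ as the clock, write a dot for $d/d\beta$, and set
$\delta=\beta_c-\beta_h$. The vector $N=(N_i)$ lists the numbers of stable
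hadrons, including those contained in resonances, and starts at $N_h$. Momenta
are thermal and resonances are in partial chemical equilibrium \cite{bebie}. For
a Boltzmann resonance gas the free energy divided by $T$ is
\begin{equation}\label{phi}
 \Phi(N,\beta)=\sup_\alpha\Big[\alpha\cdot N-\sum_j z_j e^{d_j\cdot\alpha}\Big],
 \qquad z_j=\frac{g_jVm_j^2K_2(\beta m_j)}{2\pi^2\beta}.
\end{equation}
Here $d_j$ is the mean stable-hadron content of state $j$, and
$\alpha=\nabla_N\Phi=\mu/T$.

Let $W$ be the space of changes of $N$ that respect the conserved integer
charges. All compositions below are non-negative and lie in $N_h+W$. A channel
$r$ turns the hadrons $\nu_r^-$ into the hadrons $\nu_r^+$, with
$\nu_r=\nu_r^+-\nu_r^-\in W$. Detailed balance gives
\begin{equation}\label{rate}
 \dot N=\sum_r\nu_r\,(J_r^\to-J_r^\leftarrow),\qquad
 J_r^\to=k_re^{\nu_r^-\cdot\alpha},\quad
 J_r^\leftarrow=k_re^{\nu_r^+\cdot\alpha}.
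\end{equation}
A {\em network} is any finite set of channels, multi-hadron ones included, with
any bounded piecewise continuous $k_r(\beta)\ge0$. A composition is
{\em attainable} if networks can bring $N(\beta_c)$ arbitrarily close to it.

Let $N_\eq(\beta)$ minimize $\Phi$. Define the free energy excess and the
{\em lag} by
\[
 \Delta(N,\beta)=\Phi(N,\beta)-\Phi(N_\eq(\beta),\beta),\qquad
 \ell=\sqrt{2\Delta}.
\]
Put $v=\dot N_\eq$ and $I=v\cdot\Phi''v$, where $\Phi''$ is the Hessian in $N$.
We assume that $N_h$ and $N_\eq$ are positive and that $v\ne0$.

For Theorem 1 we need only a few properties of $\Phi$. It is continuous and
strictly convex in $N$, with compact sublevel sets. For positive $N$ it is
smooth, with $\Phi''>0$. Finally, $\partial_\beta\Phi$ is Lipschitz in $N$. For
Eq.~(\ref{phi}) the last property holds because $\partial_\beta\Phi$ is linear in
$n_j=z_je^{d_j\cdot\alpha}$. By the Cauchy--Binet formula,
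$\partial n/\partial N$ is a weighted mean of inverses of square submatrices of
$(d_{ji})$, padded with zeros, and is therefore bounded.

In Theorems 1 and 2 we also assume that two independent reactions cannot run out
of material. Precisely, $W$ contains a plane $P$ involving only species that
vanish nowhere on $\{\ell\le U\}$, for some $U$ above the largest value of
$\ell_*$ below. Pions and kaons are the natural choice. For an equilibrium start
and small $\delta$ this is automatic when $\dim W\ge2$.

\medskip\noindent{\bf Theorem 1.} {\em Let
$h(u,\beta)=\max\{\partial_\beta\ell(N,\beta):\ell(N,\beta)=u\}$ for $u>0$, and
$h(0,\beta)=\sqrt I$. Let $\ell_*$ solve
\begin{equation}\label{ode}
 \dot\ell_*=h(\ell_*,\beta),\qquad \ell_*(\beta_h)=\ell(N_h,\beta_h).
\end{equation}
Then $N$ is attainable if and only if $\ell(N,\beta_c)\le\ell_*(\beta_c)$.}

\medskip
One scalar equation, containing no cross section, thus describes the outcome of
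all networks. The initial state need not be in chemical equilibrium.

\medskip\noindent{\em Proof.} (i) {\em Regularity of $h$.} Near $N_\eq$ the Morse
lemma gives coordinates $y$, smooth in $\beta$, in which $\ell$ is the Euclidean
length of $y$. The function $\partial_\beta\Delta$ is smooth and vanishes at
$y=0$. Hence $\partial_\beta\ell=\partial_\beta\Delta/\ell$ is smooth in the polar
coordinates of $y$, and $h$ is Lipschitz near $u=0$. Its limit there is
$\sqrt I$, because $\partial_\beta\Delta=-v\cdot\Phi''(N-N_\eq)$ to first order.

Now let $u$ be bounded away from zero. By convexity, a point of lag $u$ reaches
lag $u'<u$ after moving at most a fraction $1-u'^2/u^2$ of the way to $N_\eq$.
Since $\partial_\beta\Phi$ is Lipschitz,
\begin{equation}\label{lip}
 h(u,\beta)-h(u',\beta)\le C(u-u')\qquad(u>u').
\end{equation}
Each point of lag $u$ has neighbors of smaller lag, toward $N_\eq$, and of larger
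lag, along $P$. The compact level sets therefore vary continuously, and so does
$h$. With Eq.~(\ref{lip}), this gives a unique forward solution of
Eq.~(\ref{ode}), continuous in the initial data.

(ii) {\em Necessity.} Eq.~(\ref{rate}) gives
\[
 \alpha\cdot\dot N=-\sum_r(J_r^\to-J_r^\leftarrow)\ln(J_r^\to/J_r^\leftarrow)\le0 .
\]
So $\dot\ell\le h(\ell,\beta)$ along any solution, wherever $\ell>0$. On an
interval where $\ell>\ell_*$, Eq.~(\ref{lip}) gives
$\dot\ell-\dot\ell_*\le C(\ell-\ell_*)$. The difference starts from zero, so
Gronwall's inequality excludes such an interval.

(iii) {\em Steering at fixed $\beta$.} We claim that a network can lead from a
positive $X$ with $\ell(X)<U$ arbitrarily close to any $Y$ with
$\Delta(Y)<\Delta(X)$. Call a step from $a$ to $b$ downhill if
$(b-a)\cdot\alpha(b)<0$. This is an open condition, and by convexity it implies
$(b-a)\cdot\alpha<0$ on the whole segment.

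Since $\Phi''>0$, the set where $\alpha$ is orthogonal to $P$ has no interior.
After a short downhill step from $X$ and a small shift of $Y$, we may assume that
both points are positive and outside this set. As $P$ is two-dimensional, there
is a smooth family of unit vectors $e(s)\in P$, $0\le s\le1$, with
$e(0)\cdot\alpha(X)>0$ and $e(1)\cdot\alpha(Y)>0$. Let $\lambda(s)\ge0$ be the
largest root of
\[
 \Delta\big((1-s)X+sY+\lambda e(s)\big)=(1-s)\Delta(X)+s\Delta(Y).
\]
It exists by convexity and the assumption on $P$, and it vanishes at $s=0,1$. The
$\lambda$-derivative of the left side is positive at the root, so $\lambda(s)$
is smooth. We obtain a smooth positive curve from $X$ to $Y$ on which $\Delta$
falls at a constant rate.

A sufficiently fine inscribed polygon has only downhill edges. Shift its vertices
slightly so that they differ from the starting point by rational vectors of $W$.
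Each edge then points along an integer vector $\nu\in W$. The channel $\nu$ has
$J^\to>J^\leftarrow$ on the closed edge and traverses it with finite
$\int k\,d\beta$. Switching these channels on in turn proves the claim. With
large $k$ the whole sequence takes an arbitrarily short interval of $\beta$.

(iv) {\em Sufficiency.} Since $h(0,\beta)>0$, we have $\ell_*>0$ for
$\beta>\beta_h$. A short initial wait without reactions makes $\ell$ positive
too, because $v\neq0$. Divide the remaining interval into steps of length
$\sigma$. At the start of each step, use (iii) to move next to a maximizer in the
definition of $h$, losing only $o(\sigma)$ of lag. Then switch all channels off.
During the step the lag changes by $\sigma h(\ell,\beta)+o(\sigma)$, uniformly.
This is Euler's scheme for Eq.~(\ref{ode}). By (i) it converges to $\ell_*$ as
$\sigma$, and then the initial wait, tend to zero. A last use of (iii) approaches
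any $N$ with $\ell(N,\beta_c)<\ell_*(\beta_c)$. Taking the closure completes the
proof. \hfill$\square$

\medskip
For an equilibrium start, $\ell_*(\beta_c)$ is non-decreasing in $T_h$ by the
comparison in (ii). Given $T_c$ and $V(\beta)$, the final yields therefore
determine a lower limit on $T_h$, and no more than that.

At zero net charge, as at the LHC, the volume history can be eliminated for
non-viscous flow. Take minus the energy density $\varepsilon$ as the clock, and
minus the entropy density $s(\varepsilon,N/V)$ as the potential. In any range
where this potential satisfies the same assumptions, the proof applies with
$\partial_\beta$ replaced by the derivative along reaction-free expansion, for
which $ds/d\varepsilon=s/(\varepsilon+p)$. The criterion becomes
\[
 s(\varepsilon_c,N/V)\ge s_*(\varepsilon_c),\qquad
 \frac{ds_*}{d\varepsilon}=\frac{s_*}{\varepsilon+p_{\min}(\varepsilon,s_*)} .
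\]
Here $p_{\min}$ is the least pressure at given $\varepsilon$ and $s$, and $s_*$
is the branch that leaves equilibrium at $\varepsilon_h$. Since $s$ is concave,
the same inequality holds for yields and proper volumes summed over all fluid
elements. Only the equation of state enters.

\medskip
From now on hadronization is in chemical equilibrium, $N_h=N_\eq(\beta_h)$. We
define $\beta_\fit$ as the minimizer of $\Delta(N,\beta)$ over $\beta$, and the
residual $R$ as the minimum. Without resonances,
\[
 \Delta=\sum_i\big[N_i\ln(N_i/N_{\eq,i})-N_i+N_{\eq,i}\big],
\]
so this is the Poisson maximum likelihood fit at fixed charges.

Eq.~(\ref{ode}) has a closed solution for what we call the {\em exchange gas}.
It consists of non-relativistic hadrons without resonances, whose reactions
conserve the total hadron number, as $\pi{\rm N}\leftrightarrow K\Lambda$ and
$\bar K{\rm N}\leftrightarrow\pi\Lambda$ do. The common factor $VT^{3/2}$ in $z_i$
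then drops out, and $\partial_\beta\alpha$ acts on $W$ as the mass vector $m$.

\medskip\noindent{\bf Theorem 2.} {\em In the exchange gas, for any expansion,
$N$ is attainable if and only if $\Delta(N,\beta_c)\le\Delta(N_h,\beta_c)$. In
terms of the fit this reads
\begin{equation}\label{closed}
 R\le\int_{\beta_h}^{\beta_\fit}(\beta_c-\beta)\,I(\beta)\,d\beta .
\end{equation}
In particular, every net change of the yields makes $T_\fit<T_h$.}

\medskip\noindent{\em Proof.} In this gas
$\partial_\beta\Delta=m\cdot(N-N_\eq)$, and so
\[
 \Delta(N,\beta)-\Delta(N_h,\beta)=\Delta(N,\beta_h)+(\beta-\beta_h)\,m\cdot(N-N_h).
\]
On the level set through $N_h$ the left side vanishes. For $\beta>\beta_h$ this
forces $m\cdot N\le m\cdot N_h$. Thus $N_h$ maximizes $\partial_\beta\ell$ on its
own level set, and $\ell(N_h,\beta)$ solves Eq.~(\ref{ode}). Theorem 1 gives the
first statement.

Differentiating the equilibrium condition gives, for any gas,
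\begin{equation}\label{eqd}
 \partial_\beta\alpha\cdot y=-v\cdot\Phi''y\qquad(y\in W,\ N=N_\eq).
\end{equation}
Here it implies $\partial_\beta^2\Delta=-m\cdot v=I$. Taylor's formula then gives
\[
 \Delta(N,\beta_c)=R+\int_{\beta_\fit}^{\beta_c}(\beta_c-\beta)I\,d\beta .
\]
The same holds for $N_h$, with $R=0$ and $\beta_\fit=\beta_h$. Subtraction yields
Eq.~(\ref{closed}). Its right side is negative for $\beta_\fit<\beta_h$. For
$\beta_\fit=\beta_h$ it forces $R=0$, that is $N=N_h$. \hfill$\square$

\medskip
The networks used in Theorem 1 may switch channels on late, whereas in a fireball
one expects reactions to become rarer. Introduce the affinity and the logarithmic
mean of the forward and backward rates,
\[
 A_r=-\nu_r\cdot\alpha=\ln(J_r^\to/J_r^\leftarrow),\qquad
 L_r=(J_r^\to-J_r^\leftarrow)/A_r ,
\]
with $L_r=J_r^\to$ when $A_r=0$. We call a network {\em fading} if no $L_r$
increases along the solution. The channels may fade at unrelated speeds.

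As motivation, take $V\propto\tau^a$ and $\beta\propto\tau^b$ in proper time
$\tau$, with $a\ge1$ and $b>0$. A binary channel with constant yields and
$\langle\sigma v_{\rm rel}\rangle$ then has the falling rate $\tau^{1-a-b}$ per
unit $\beta$. In a transport code the condition can be checked from the collision
counts.

\medskip\noindent{\bf Theorem 3.} {\em Every fading network obeys
\begin{equation}\label{action}
 \int_{\beta_h}^{\beta_c}\dot N\cdot\Phi''\dot N\,d\beta\le
 -\int_{\beta_h}^{\beta_c}\partial_\beta\alpha\cdot\dot N\,d\beta .
\end{equation}
For the exchange gas the final yields consequently satisfy
\begin{equation}\label{hell}
 4\sum_i\big(\sqrt{N_i}-\sqrt{N_{h,i}}\big)^2\le
 (\beta_c-\beta_h)\sum_i m_i\,(N_{h,i}-N_i).
\end{equation}
For a general gas, choose a fixed scalar product on $W$, a vector $w\in W$ and a
number $\kappa$ such that $|y|^2\le y\cdot\Phi''y$ and
$|\partial_\beta\alpha\cdot y+\langle w,y\rangle|\le\kappa|y|$ along the path, for
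all $y\in W$. Then $x=(N-N_h)/\delta$ satisfies}
\begin{equation}\label{gen}
 |x|^2\le\langle w,x\rangle+\kappa\,(|w|+\kappa).
\end{equation}

\noindent{\em Proof.} We have $\dot N=\sum_r\nu_rL_rA_r$ and $A_r(\beta_h)=0$.
Integration by parts gives
\[
 -\int\dot\alpha\cdot\dot N\,d\beta=\sum_r\int L_rA_r\dot A_r\,d\beta
 =\frac12\sum_r\Big[L_rA_r^2\big|_{\beta_c}-\int A_r^2\,dL_r\Big]\ge0,
\]
because $L_r\ge0$ and $dL_r\le0$. Inserting
$\dot\alpha=\Phi''\dot N+\partial_\beta\alpha$ proves Eq.~(\ref{action}).

For the exchange gas the right side of Eq.~(\ref{action}) is $m\cdot(N_h-N)$. The
left side is $4\sum_i\int(d\sqrt{N_i}/d\beta)^2d\beta$, and the Cauchy--Schwarz
inequality gives Eq.~(\ref{hell}).

In general, put $E=\delta^{-1}\int|\dot N|^2d\beta$, so that $|x|^2\le E$.
Eq.~(\ref{action}) gives $E\le\langle w,x\rangle+\kappa\sqrt E$. Hence
$\sqrt E\le|w|+\kappa$, and substituting back gives Eq.~(\ref{gen}).
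\hfill$\square$

\medskip
No linearization has been made so far. For small $\delta$ both bounds take a
universal form, which includes relativistic kinematics, resonances and
annihilation. Let $\langle y,y'\rangle=y\cdot\Phi''(N_h,\beta_h)\,y'$, and
evaluate $v$ and $I=|v|^2$ at $\beta_h$.

\medskip\noindent{\bf Theorem 4.} {\em Let $\dim W\ge2$. As $\delta\to0$, the set
of attainable $x=(N-N_h)/\delta$ tends to the ball
\begin{align}
 |x|^2&\le2\langle v,x\rangle&&\text{for arbitrary networks,}\label{b1}\\
 |x|^2&\le\langle v,x\rangle&&\text{for fading networks.}\label{b2}
\end{align}
These inequalities hold up to $O(\delta)$, uniformly in channels and rates.}

\medskip\noindent{\em Proof.} Eq.~(\ref{ode}) gives
$\ell_*(\beta_c)=|v|\delta+O(\delta^2)$. By Theorem 1 every path stays within
$O(\delta)$ of $N_h$, and there $\ell(N,\beta_c)=\delta|x-v|+O(\delta^2)$. The
limiting criterion is $|x-v|\le|v|$, which is Eq.~(\ref{b1}).

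For fading networks, apply Eq.~(\ref{gen}) with the scalar product
$(1-C\delta)\langle\ ,\ \rangle$ and $w=v$. By Eq.~(\ref{eqd}) we may take
$\kappa=O(\delta)$, and Eq.~(\ref{b2}) follows.

Conversely, take one channel $\nu$ and choose $k(\beta)$ so that $L$ has the
constant value $\gamma/(\delta|\nu|^2)$. Write $N=N_h+\delta\xi\nu$,
$\beta=\beta_h+s\delta$ and $c=\langle\nu,v\rangle/|\nu|^2$. Eq.~(\ref{rate})
becomes $d\xi/ds=\gamma(cs-\xi)+O(\delta)$, so that
\[
 x\to\Big(1-\frac{1-e^{-\gamma}}{\gamma}\Big)\,c\,\nu .
\]
The prefactor takes every value in $(0,1)$. The vector $c\nu$ is the projection
of $v$ on $\nu$. Integer directions are dense, so these projections are dense on
the sphere with diameter $[0,v]$. The limits therefore fill the ball (\ref{b2})
densely. \hfill$\square$

\medskip
To leading order, $\beta_\fit-\beta_h=\delta\langle v,x\rangle/I$ and
$2R=\delta^2|x_\perp|^2$, where $x_\perp$ is the part of $x$ orthogonal to $v$.
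With $\rho^2=2R/I$, the two balls become, up to $O(\delta^3)$,
\begin{align}
 \rho^2&\le(\beta_\fit-\beta_h)(2\beta_c-\beta_h-\beta_\fit)&&\text{(arbitrary),}\\
 \rho^2&\le(\beta_\fit-\beta_h)(\beta_c-\beta_\fit)&&\text{(fading).}\label{law}
\end{align}
At this order a fading network has $T_c\le T_\fit\le T_h$. Maximizing the right
side of Eq.~(\ref{law}) over $\beta_\fit$ also gives
\begin{equation}\label{dur}
 \frac1{T_c}-\frac1{T_h}\ge2\sqrt{2R/I}.
\end{equation}
Without fading, the prefactor 2 is replaced by 1. Both constants are optimal.

Suppose that some channels stay in equilibrium and the rest are frozen, as in
Refs.~\cite{vk,sharma}. Then $x$ is the orthogonal projection of $v$ on the span
of the active channels, and Eq.~(\ref{law}) is an equality. At this order,
therefore, no fading network starting at the same $T_h$ can produce the same
yields sooner.

\medskip
Theorem 4 also classifies thermometers. A thermometer is any smooth function of
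the yields with $\Theta(N_\eq(\beta))=\beta$, such as a calibrated ratio or a
least squares fit. Let $a\in W$ be its gradient at $N_h$ in our scalar product,
so that $\langle a,v\rangle=1$. Gaussian equilibrium fluctuations at fixed
charges give $\Theta$ the variance $|a|^2$, and $I$ is their Fisher information.
Thus $\eta=1/(I|a|^2)\le1$ is the Cram\'er--Rao efficiency of $\Theta$.

We have $(\Theta-\beta_h)/\delta\to\langle a,x\rangle$, and the ball (\ref{b2}) has
center $v/2$ and radius $|v|/2$. The exact limiting range for fading networks is
therefore
\begin{equation}\label{bias}
 \frac{1-\eta^{-1/2}}2\le\frac{\Theta-\beta_h}{\beta_c-\beta_h}\le
 \frac{1+\eta^{-1/2}}2 .
\end{equation}
For arbitrary networks both end points double. At first order a thermometer is a
guaranteed lower bound on $T_h$ if and only if $\eta=1$, which means that it
agrees with $\beta_\fit$. Every other thermometer reads {\em above} $T_h$ for some
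fading network. Fits weighted by experimental errors, or with a free volume,
generally have $\eta<1$.

\medskip
As an illustration, take the five species $(\pi,K,\bar K,{\rm N},\Lambda)$ at
$T_h=160$ MeV, with baryon number, strangeness and hadron number conserved. An
equilibrium composition with baryon number 360 and no net strangeness is
$N_h\simeq(1000,232,177,305,55)$. The space $W$ is spanned by $\nu_1$
($\pi{\rm N}\to K\Lambda$) and $\nu_2$ ($\bar K{\rm N}\to\pi\Lambda$). Let
$G_{rr'}=\sum_i\nu_{ri}\nu_{r'i}/N_{h,i}$. Let $q_r=\sum_i\nu_{ri}\bar E_i$, with
the mean energies $\bar E_i=3T+m_iK_1(\beta m_i)/K_2(\beta m_i)$. Then
\[
 G\simeq10^{-2}\begin{pmatrix}2.677&2.046\\2.046&2.811\end{pmatrix},\qquad
 q\simeq(0.45,\,-0.11)\ {\rm GeV}.
\]
In this basis Eq.~(\ref{eqd}) gives $v=-G^{-1}q\simeq(-44.6,\,36.4)$ GeV, and
$I\simeq24.1$ GeV$^2$. The $\Lambda$ yield has slope $v_1+v_2\simeq-8.2$ GeV and
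variance $\sum_{rr'}(G^{-1})_{rr'}\simeq41.8$.

The ratio $\Lambda/{\rm N}$ thus has $\eta\simeq0.067$, and the range (\ref{bias})
is $[-1.4,\,2.4]$. Ordinary binary reactions already produce both signs. Keeping
only $\nu_1$ in equilibrium gives $2.0$, and keeping only $\nu_2$ gives $-0.5$.
For $T_c=150$ MeV these are first order readings of 141 and 165 MeV, both outside
the interval in which the reactions took place. The $K$ yield of the same gas has
$\eta\simeq0.98$ and the much narrower range $[-0.005,\,1.005]$.

\head{Conclusions}

The three conclusions of Ref.~\cite{bch}, drawn there from one cascade model, now
have quantitative forms that need no cross sections and include $\Xi$, $\Omega$
and the antibaryons.

First, after equilibrium hadronization, any residual of the thermal fit implies
a minimum duration of chemical freeze-out. Theorem 1 fixes this minimum exactly,
and Eq.~(\ref{dur}) gives it at leading order for fading rates. Second, the
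failure of $\Lambda$ ratios is a case of Eq.~(\ref{bias}), by which the worst
rescattering bias of a thermometer depends only on its statistical efficiency
and the cooling interval. Third, $T_h\ge T_\fit$ holds for the free energy fit,
exactly in the exchange gas and at first order in general. It can fail for every
less efficient thermometer.

We have assumed local kinetic equilibrium, rate equations for mean yields, and no
diffusion between fluid elements. The bounds therefore do not apply directly to a
cascade far from kinetic equilibrium. They are sharp over the stated classes of
networks, and a particular set of cross sections explores only part of the
allowed region. For fading networks the inequalities hold for any cooling
interval, but we have proved sharpness only at leading order. We have not fitted
data, and the five-species numbers are illustrative.

The next step is to evaluate $R$, $I$ and $\ell_*$ for RHIC and LHC yields with a
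full resonance list, minimizing over unmeasured species and allowing for
experimental errors and the uncertainty of the equation of state. This would give
limits on hadronization and chemical freeze-out that do not depend on an
afterburner.

\end{document}
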